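\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf The spectral dimension of minimal spanning forests}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} We study the wired minimal spanning forest of a unimodular transitive graph on which the two-point function of slightly supercritical percolation is a bounded operator on $\ell^2$. Such graphs include the Cayley graphs of all nonelementary hyperbolic groups, and some Cayley graph of every finitely generated nonamenable group. Each tree of the forest has a single spine. We prove that its Hausdorff dimension is $d_h=3$ and its spectral dimension is $d_s=3/2$, and we determine the averaged return probability up to constant factors. We also show that the random walk travels a distance of order $t^{1/4}$ in $t$ steps.

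\section{Introduction}

When the edges of a finite graph carry independent continuous weights, the spanning tree of least total weight is a random geometry of wide interest. It appears in combinatorial optimization, in invasion percolation and in the description of ground states of strongly disordered spin glasses \cite{NS}. On an infinite graph its place is taken by the \emph{wired minimal spanning forest} \cite{LPS}. The components of this forest are infinite trees, and one would like to know their shape on large scales.

Let $\tau$ be the component containing a fixed vertex $o$. Let $q_\tau(t)$ be the probability that simple random walk on $\tau$, started at $o$, is at $o$ after $2t$ steps, and let $q(t)$ be its average over $\tau$. The \emph{spectral dimension} $d_s$ and the \emph{Hausdorff dimension} $d_h$ are the exponents in
\begin{equation}
q(t)\approx t^{-d_s/2},\qquad |B_R|\approx R^{d_h},
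\end{equation}
where $B_R$ is the set of vertices within distance $R$ of $o$ in $\tau$.

Durhuus, Jonsson and Wheater \cite{DJW} proved that generic infinite trees have $d_h=2$ and $d_s=4/3$; see also Barlow and Kumagai \cite{BK}. The same values hold for the incipient infinite cluster \cite{KN} and the uniform spanning forest \cite{HUSF} in high dimensions. Minimal spanning forests belong to a different class. The local limit of the minimal spanning tree of the complete graph is a component of the wired forest of the Poisson-weighted infinite tree. Addario-Berry \cite{AB} showed that it has $d_h=3$ and predicted $d_s=3/2$. Nachmias and Tang \cite{NT} confirmed this in the almost sure form $q_\tau(t)=t^{-3/4+o(1)}$, and found the displacement exponent $1/4$.

Both works rest on exact descriptions by branching processes, as does the analysis of invasion percolation on regular trees \cite{AGHS}. These descriptions are lost when the underlying graph has cycles. The same exponents are expected whenever percolation on that graph is of mean field type, cf.\ \cite{JR}, but we know of no proof outside the setting of trees.

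Here we solve this problem for a large class of nonamenable graphs. Let $p_c$ be the critical probability of bond percolation on $G=(V,E)$, and let $\Gamma_p(u,v)$ be the probability that $u$ and $v$ are connected at parameter $p$. Our assumption is the \emph{$L^2$ boundedness condition}:
\begin{equation}\label{H}
\Gamma_p\ \text{ is a bounded operator on $\ell^2(V)$ for some } p>p_c .
\end{equation}
It holds for Cayley graphs of nonelementary hyperbolic groups, for products with a regular tree of degree at least $3$, and for transitive graphs of spectral radius below $1/2$. In particular it holds for some Cayley graph of every finitely generated nonamenable group \cite{Hhyp,HL2,Hsup}. It was conjectured in \cite{Hhyp,HL2} to hold for all nonamenable transitive graphs. It fails on $\mathbb Z^d$, which we do not treat.

\begin{theorem}\label{main}
Let $G$ be an infinite, connected, locally finite, unimodular transitive graph satisfying \eqref{H}. Then the trees of its wired minimal spanning forest have spectral dimension
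\[
d_s=3/2 .
\]
More precisely, there are constants $c,C>0$ such that
\begin{equation}\label{annealed}
c\,t^{-3/4}\le q(t)\le C\,t^{-3/4}\qquad\text{for all }t\ge1,
\end{equation}
and almost surely $t^{-3/4}(\log t)^{-C}\le q_\tau(t)\le t^{-3/4}(\log t)^{C}$ for all large $t$.
\end{theorem}

As far as we know, the bounds \eqref{annealed} are new even when $G$ is a regular tree.

The strategy is that of \cite{DJW}. There, a tree with one spine is viewed as a size-biased finite tree. This turns the tail of the height of the finite tree into a bound on the mean \emph{inverse} volume of a ball, which controls the generating function of the return probabilities. We have no Galton--Watson process, but the size-biasing identity survives as a case of the mass transport principle; see \cite{BHK} for related uses of that principle. The new work is to show that the height has tail $R^{-2}$, in place of $R^{-1}$, and to bound the volume from above without independent branches. We follow the forest through a geometric sequence of percolation parameters, as was done on the complete graph in \cite{ABR}, and we use Hutchcroft's estimate on finite supercritical clusters \cite{Hsup}.

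Section 2 introduces the forest and the size-biasing identity, and states our results on the geometry of $\tau$. Section 3 derives these results from near-critical percolation. Theorem \ref{main} is proved in Section 4, and the displacement of the walk is the subject of Section 5. Section 6 lists some remaining questions. Two appendices contain the percolation estimates used in Section 3.

\section{Wired minimal spanning forests}

From now on $G$ is as in Theorem \ref{main}, with degree $\Delta$ and graph distance $d$. All paths are self-avoiding. The positive constants $c,C,\alpha$ depend only on $G$ and may change from line to line.

The edges carry independent labels $U_e$, uniform on $[0,1]$. The \emph{invasion} from a vertex $v$ starts with the set $\{v\}$. At each step it adds the edge of least label joining the current set to its complement, together with the new endpoint of that edge. The wired minimal spanning forest $\mathcal F$ is the union over all $v$ of the trees so obtained. It is a forest, and it coincides with the limit of minimal spanning trees with wired boundary conditions \cite{LPS}.

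Call an edge \emph{$\ep$-open} if $U_e\le p_c+\ep$. Let $K_\ep(v)$ be the $\ep$-open cluster of $v$, and let $I_\ep$ be the set of vertices whose $\ep$-open cluster is infinite. We can fix $0<\ep_*\le\min\{1/8,p_c/2\}$ such that $\Gamma=\Gamma_{p_c+\ep_*}$ is bounded and the following estimates hold for $0<\ep\le\ep_*$:
\begin{equation}\label{P1}
c\,\ep\le\Prob(o\in I_\ep)\le C\ep,\qquad \sum_v\Gamma_{p_c-\ep}(o,v)\le C\ep^{-1},
\end{equation}
\begin{equation}\label{P2}
\Prob\Big(r\le\sup_{v\in K_\ep(o)}d(o,v)<\infty\Big)\le Cr^{-1}e^{-c\ep r},\qquad r\ge1 .
\end{equation}
The bounds \eqref{P1} follow from the triangle condition \cite{AN,BA,Sch}, which is implied by \eqref{H}. The bound \eqref{P2} is one of the main results of \cite{Hsup}. Below, $\ep$ always lies in $(0,\ep_*]$. We also use the inequality $\Prob(\mathcal A\circ\mathcal B)\le\Prob(\mathcal A)\Prob(\mathcal B)$ for disjoint occurrence. It is due to van den Berg and Kesten (BK) for increasing events, and to Reimer \cite{Rei} in general.

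By \eqref{P1} there is no infinite cluster at $p_c$. On a unimodular transitive graph this implies that almost surely every component of $\mathcal F$ has one end \cite{LPS,LP}. Hence exactly one infinite path in $\mathcal F$ starts at each vertex $v$. We call it the \emph{spine} of $v$, denote its vertices by $s_0(v)=v,s_1(v),\dots$, and put $s_k=s_k(o)$. The vertices whose spine passes through $v$ form a finite tree $T_v$ rooted at $v$. Let $h(v)$ be its height, and let $T_v^m$ be the set of its vertices at depth at most $m$. We shall often use that
\begin{equation}\label{incl}
B_R\subset T^{3R}_{s_k}\subset B_{5R}\qquad\text{for }R\le k\le2R .
\end{equation}

Let $a_v(\ep)$ be the first vertex of $I_\ep$ reached by the invasion from $v$, and let $S_v(\ep)$ be the set of vertices invaded before it. If $v\in I_\ep$, then $a_v(\ep)=v$ and $S_v(\ep)=\emptyset$. Lemma \ref{invasion} will show that $S_v(\ep)$ is almost surely finite. We omit the subscript when $v=o$.

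\begin{lemma}\label{basic}
If $v\in I_\ep$, then the spine of $v$ is $\ep$-open, and so lies in $I_\ep$. If $S_v(\ep)$ is finite, the following also hold.
\begin{enumerate}
\item[(a)] No edge leaving $S_v(\ep)$ is $\ep$-open. Every edge invaded after $a_v(\ep)$ is $\ep$-open, and every vertex invaded after $a_v(\ep)$ is joined to it by a path of such edges.
\item[(b)] The spine of $v$ stays in $S_v(\ep)$ until it enters $I_\ep$ at $a_v(\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite set meeting $I_\ep$ has an $\ep$-open boundary edge. So once the invasion has reached $I_\ep$ it takes only $\ep$-open edges. The invasion tree of $v$ is an infinite subtree of $\mathcal F$, so it contains the spine of $v$. This gives the first claim.

The edge along which $a_v(\ep)$ is invaded has one end outside $I_\ep$, so it is not $\ep$-open. It has the least label among the edges leaving $S_v(\ep)$, and (a) follows. Finally, the invaded path from $v$ to $a_v(\ep)$, followed by the spine of $a_v(\ep)$, is an infinite path in $\mathcal F$. This gives (b).
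\end{proof}

Unimodularity means that the \emph{mass transport principle}
\[
\E\sum_vF(o,v)=\E\sum_uF(u,o)
\]
holds for every nonnegative function $F$ of two vertices and the labels that is invariant under the automorphisms of $G$ \cite{LP}. It yields the following counterpart of Lemmas 4 and 5 of \cite{DJW}.

\begin{lemma}\label{bias}
Let $f(v)\ge0$ be an invariant function of a vertex and the labels. Then
\begin{equation}\label{up}
\sum_{k=0}^m\E f(s_k)=\E\big[\,|T_o^m|\,f(o)\big],
\end{equation}
\begin{equation}\label{down}
\E\sum_{u\in T_o^m}f(u)=(m+1)\,\E f(o).
\end{equation}
Moreover, for every integer $R\ge1$,
\begin{equation}\label{inverse}
\E\,|B_{4R}|^{-1}\le (R+1)^{-1}\,\Prob(h(o)\ge R).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{up} take $F(u,v)=f(v)\one\{u\in T_v^m\}$, and for \eqref{down} take $F(u,v)=f(u)\one\{u\in T^m_v\}$. Next apply \eqref{up} with $m=2R$ and $f(v)=\one\{h(v)\ge R\}/|T_v^{2R}|$. The right hand side is $\Prob(h(o)\ge R)$. For $R\le k\le 2R$ we have $h(s_k)\ge R$ and $T^{2R}_{s_k}\subset B_{4R}$, so $f(s_k)\ge|B_{4R}|^{-1}$.
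\end{proof}

The next theorem describes the geometry of $\tau$. Since $B_R\subset T_{s_R}$, the bounds \eqref{volumes} say that $|B_R|$ is of order $R^3$, so that $d_h=3$.

\begin{theorem}\label{geometry}
For all integers $R,n\ge1$ and all $\lambda\ge1$,
\begin{equation}\label{tails}
cR^{-2}\le\Prob(h(o)\ge R)\le CR^{-2},\qquad cn^{-2/3}\le\Prob(|T_o|\ge n)\le Cn^{-2/3},
\end{equation}
\begin{equation}\label{volumes}
\E\,|B_R|^{-1}\le CR^{-3},\qquad \Prob(|T_{s_R}|>\lambda R^3)\le C\lambda^{-\alpha}.
\end{equation}
\end{theorem}

\section{Minimal spanning forests and near-critical percolation}

In this section we prove Theorem \ref{geometry}. We first show that the invasion reaches $I_\ep$ after about $\ep^{-2}$ steps and within distance about $\ep^{-1}$. We need the following facts about open paths, which are proved in Appendix A.

\begin{lemma}\label{paths}
There is a constant $\eta>0$ such that the following hold for all integers $\ell\ge1$.
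\begin{enumerate}
\item[(a)] An $\ep$-open path of length $\ell$ starts at $o$ with probability at most $C(\ep+\ell^{-1})$.
\item[(b)] The probability that this happens and $K_\ep(o)$ is finite is at most $C\ell^{-1}e^{-c\ep\ell}$.
\item[(c)] Let $\ell\ge1/\ep$, and consider percolation on any subgraph of $G$. The probability that an $\ep$-open path of length $\ell$ starts at a given vertex, and that the cluster of this vertex has at most $\eta\ell/\ep$ vertices, is at most $C\ep e^{-c\ep\ell}$.
\item[(d)] For $r\ge1/\ep$,
\[
\sum_{v:\,d(o,v)\le2r}\Prob\big(v\in K_\ep(o),\ o\in I_\ep\big)\le C\ep r^2e^{C\ep r}.
\]
\end{enumerate}
\end{lemma}

For a finite nonempty set $S$ and a vertex $a$, let $\mathcal E^\ep_v(S,a)$ be the event that the invasion from $v$ first covers exactly $S$, and then adds $a$ along an edge that is not $\ep$-open. For $S=\emptyset$, let $\mathcal E^\ep_v(S,a)$ be certain if $a=v$ and impossible otherwise. These events have three useful properties:
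\begin{itemize}
\item $\mathcal E^\ep_v(S,a)$ depends only on the labels of the edges meeting $S$;
\item on $\mathcal E^\ep_v(S,a)$, no edge leaving $S$ is $\ep$-open;
\item $\mathcal E^\ep_v(S,a)$ occurs for the pair $(S,a)=(S_v(\ep),a_v(\ep))$.
\end{itemize}
We put
\begin{equation}\label{w}
w(\ep)=\sum_{S,a}\Prob\big(\mathcal E^\ep_o(S,a)\big)=\sum_{S,v}\Prob\big(\mathcal E^\ep_v(S,o)\big),
\end{equation}
where the second equality is the mass transport principle. Thus $w(\ep)-1$ is the mean number of edges invaded from $o$ that are not $\ep$-open.

\begin{lemma}\label{invasion}
We have $\Prob(|S(\ep)|\ge n)\le2e^{-c\ep^2n}$ for all $n$, and $w(\ep)\le C/\ep$.
\end{lemma}

\begin{proof}
For a finite set $S$, let $X_S$ be the number of edges leaving $S$ whose outer end is joined to infinity by an $\ep/2$-open path avoiding $S$. We show in Appendix B that
\begin{equation}\label{boundary}
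\Prob(X_S\le c_1\ep|S|)\le e^{-c_1\ep|S|}
\end{equation}
for a constant $c_1>0$. Let $A_n$ be the set of the first $n$ vertices invaded from $o$. The event $\{A_n=S\}$ depends only on the edges meeting $S$, while $X_S$ depends only on the other edges. Hence $X_{A_n}>c_1\ep n$ with probability at least $1-e^{-c_1\ep n}$.

Now condition on the set of $\ep/2$-open edges, which determines $I_{\ep/2}$, and on the labels of all edges not meeting $I_{\ep/2}$. The labels of the edges leaving $I_{\ep/2}$ are then independent and uniform on $(p_c+\ep/2,1]$. The conditioning determines the invasion from $o$ in the graph with $I_{\ep/2}$ deleted. Let $\tilde A_n$ be the set of its first $n$ vertices, when these exist.

Suppose that $|S(\ep)|\ge n$ and $X_{A_n}>c_1\ep n$. Then $A_n=\tilde A_n$, more than $c_1\ep n$ edges join $\tilde A_n$ to $I_{\ep/2}$, and none of them is $\ep$-open. The conditional probability of this is at most $(1-\ep/2)^{c_1\ep n}$. The first claim follows.

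For the second claim, reveal each label when its edge first meets the invaded set. The revealed labels form an i.i.d.\ uniform sequence, and $n$ vertices reveal at most $\Delta n$ of them. Let $N_n$ count those among the first $\Delta n$ that lie in $(p_c+\ep,p_c+2\ep]$. This variable is binomial, so $\E N_n^2\le C(\ep n)^2$ for $n\ge1/\ep$. Every invaded edge with a label in this interval meets $S(\ep)$, by Lemma \ref{basic}. With $m=\lceil\ep^{-2}\rceil$, the Cauchy--Schwarz inequality bounds the mean number of such edges by
\[
\sum_{k\ge0}\E\big[N_{(k+1)m}\one\{|S(\ep)|\ge km\}\big]\le C\ep m\sum_{k\ge0}(k+1)e^{-ck}\le C/\ep .
\]
Apply this with $\ep$ replaced by $2^i\ep$, for all $i\ge0$ with $2^i\ep\le\ep_*$, and sum. The invaded edges not yet counted are not $\ep_*$-open. There are at most $|S(\ep_*)|$ of them, and this has finite mean.
\end{proof}

Given $\beta>1$, call a path \emph{$\ep$-intermediate} if it is $\beta\ep$-open and avoids $I_\ep$.

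\begin{lemma}\label{inter}
There is $\beta\in(1,2]$ such that the following hold for $\beta\ep\le\ep_*$ and $\ell\ge1$.
\begin{enumerate}
\item[(a)] The vertex $o$ is the midpoint of an $\ep$-intermediate path of length $2\ell$ with probability at most $C\ell^{-2}e^{-c\ep\ell}$.
\item[(b)] An $\ep$-intermediate path of length $\ell$ starts at $a(\beta\ep)$ with probability at most $Ce^{-c\ep\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, enumerate the paths in $G$ of the required length. Let $\mathcal A_\gamma$ be the event that $\gamma$ is the first one with the required property.

On $\mathcal A_\gamma$, change the labels on $\gamma$ arbitrarily within $[0,p_c+\beta\ep]$. The set of $\beta\ep$-open edges does not change. Neither does $I_\ep$, because the vertices of $\gamma$ lie in finitely many finite $\ep$-open clusters. In case (b) the vertex $a(\beta\ep)$ does not change either, because $\gamma$ lies in $I_{\beta\ep}$ and so does not meet $S(\beta\ep)$. Thus $\mathcal A_\gamma$ still occurs, and therefore
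\[
\Prob(\mathcal A_\gamma)=\Big(\frac{p_c+\beta\ep}{p_c+\ep}\Big)^{|\gamma|}\,\Prob(\mathcal A_\gamma,\ \gamma\text{ is $\ep$-open}).
\]
The prefactor is at most $\exp(2(\beta-1)\ep\ell/p_c)$, and an $\ep$-open path avoiding $I_\ep$ lies in a finite cluster. It therefore suffices to prove (a) and (b) for $\ep$-open paths in finite clusters, with constants independent of $\beta\in(1,2]$, and then to take $\beta$ close to $1$.

For (a), one half of the path, together with the edges leaving $K_\ep(o)$, is a witness for the event in Lemma \ref{paths}(b). The other half is a disjoint witness for the event in Lemma \ref{paths}(a). Reimer's inequality gives the bound
\[
C\ell^{-1}e^{-c\ep\ell}(\ep+\ell^{-1})\le C\ell^{-2}e^{-c\ep\ell/2}.
\]

For (b) we may assume $\ell\ge1/\ep$. Suppose $K=K_\ep(a(\beta\ep))$ is finite. Then $a(\beta\ep)\in S(\ep)$, and so $K\subset S(\ep)$ by Lemma \ref{basic}(a). By Lemma \ref{invasion}, the case $|K|>\eta\ell/\ep$ has probability at most $2e^{-c\ep\ell}$.

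To treat the case $|K|\le\eta\ell/\ep$, sum over the possible values $(S,a)$ of $(S(\beta\ep),a(\beta\ep))$. On $\mathcal E_o^{\beta\ep}(S,a)$ the cluster $K_\ep(a)$ is the cluster of $a$ in $G\setminus S$, and the labels in $G\setminus S$ are independent of that event. By Lemmas \ref{paths}(c) and \ref{invasion}, the total probability is at most $w(\beta\ep)\,C\ep e^{-c\ep\ell}\le Ce^{-c\ep\ell}$.
\end{proof}

We fix this $\beta$. The next two proofs use the same division into scales. Given a large number $r$ and $\ep\ge1/r$, put
\begin{equation}\label{scales}
\ep_j=\beta^j\ep,\qquad \ell_j=\big\lfloor\tfrac19(1-\beta^{-1/2})\,r\beta^{-j/2}\big\rfloor,\qquad 0\le j\le J,
\end{equation}
where $J$ is the largest integer with $\ep_J\le\ep_*$. Then $\ep_J\ge\ep_*/2$ and $\sum_j\ell_j\le r/9$. Since $\beta^j\le r$, we also have $\ell_j\ge cr\beta^{-j/2}$ when $r$ is large enough.

\begin{lemma}\label{radius}
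The set $S(\ep)$ contains a vertex at distance more than $r$ from $o$ in $G$ with probability at most $Ce^{-c\ep r}$.
\end{lemma}

\begin{proof}
We may assume that $\ep r$ is large, and use \eqref{scales}. Let $\rho_j$ be the largest distance from $o$ to a vertex of $S(\ep_j)\cup\{a(\ep_j)\}$. Then $\rho_J\le|S(\ep_J)|$.

For $j<J$, Lemma \ref{basic}(a) shows that every vertex of $S(\ep_j)\setminus S(\ep_{j+1})$ is joined to $a(\ep_{j+1})$ by an $\ep_j$-intermediate path. If no such path has length $\ell_j$, then $\rho_j\le\rho_{j+1}+\ell_j$. Lemmas \ref{invasion} and \ref{inter}(b) now give
\[
\Prob(\rho_0>r)\le\Prob(|S(\ep_J)|\ge r/2)+C\sum_{j<J}e^{-c\ep r\beta^{j/2}}\le Ce^{-c\ep r}.\qedhere
\]
\end{proof}

We can now bound the tail of the height.

\begin{lemma}\label{height}
For all $R\ge1$ we have $\Prob(h(o)\ge R)\le CR^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $R$ is a large integer, and use \eqref{scales} with $r=R$ and $\ep=1/R$. If $h(o)\ge R$, take a path of length $R$ from $o$ down into $T_o$. By Lemma \ref{basic}, the sets
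\[
I_{\ep_0},\qquad I_{\ep_{j+1}}\setminus I_{\ep_j}\ \ (0\le j<J),\qquad V\setminus I_{\ep_J}
\]
cut this path into consecutive segments, some possibly empty. The segment in $I_{\ep_0}$ is $\ep$-open, and the segment in $I_{\ep_{j+1}}\setminus I_{\ep_j}$ is $\ep_j$-intermediate. Since $\sum_j3\ell_j\le R/3$, one of the following three cases occurs.

(i) The segment in $I_{\ep_0}$ has at least $R/3$ vertices. This segment and the spine of $o$ are edge-disjoint $\ep$-open paths from $o$. By the BK inequality, \eqref{P1} and Lemma \ref{paths}(a), this has probability at most $CR^{-2}$.

(ii) The segment outside $I_{\ep_J}$ has at least $R/3$ vertices. By Lemma \ref{basic}(b), the last vertex $u\in T_o^R$ of the path then has $|S_u(\ep_J)|\ge R/3$. By \eqref{down} and Lemma \ref{invasion}, this has probability at most $2(R+1)e^{-cR}$.

(iii) For some $j<J$, the segment in $I_{\ep_{j+1}}\setminus I_{\ep_j}$ has at least $3\ell_j$ vertices. Then at least $\ell_j$ vertices of $T_o^R$ are midpoints of $\ep_j$-intermediate paths of length $2\ell_j$. By Markov's inequality, \eqref{down} and Lemma \ref{inter}(a), this has probability at most
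\[
\sum_{j<J}\frac{R+1}{\ell_j}\,C\ell_j^{-2}e^{-c\ep_j\ell_j}\le CR^{-2}\sum_{j\ge0}\beta^{3j/2}e^{-c\beta^{j/2}}\le CR^{-2}.\qedhere
\]
\end{proof}

To bound the volume from above we count pairs of vertices in the same tree. If two vertices are at distance $r$ in $G$, their invasions typically do not interact before reaching $I_\ep$, where $\ep$ is a large multiple of $1/r$. From then on, their connection is described by an increasing percolation event.

\begin{lemma}\label{volume}
For integers $R\ge1$ and $\lambda\ge1$ real, we have $\Prob(|B_R|>\lambda R^3)\le C\lambda^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $L\ge1$, and let $b>0$ be a constant chosen below. For $j\ge0$ put
\[
r_j=5R\,2^{-j},\qquad \zeta_j=(L+bj)/r_j .
\]
Call a vertex $v$ \emph{good} if, for every $j$ with $\zeta_j\le\ep_*$, the set $S_v(\zeta_j)$ lies within distance $r_j/8$ of $v$ in $G$. Otherwise call it \emph{bad}. By Lemma \ref{radius},
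\[
\delta:=\Prob(o\text{ is bad})\le Ce^{-cL}.
\]

Let $N_j$ be the number of good $y\in\tau$ with $r_j/2<d(o,y)\le r_j$ if $o$ is good, and let $N_j=0$ if $o$ is bad. We claim that
\begin{equation}\label{pairs}
\E N_j\le Cr_j^3\,e^{C_1(L+bj)},
\end{equation}
with constants that do not depend on $b$. If $r_j<1$ then $N_j=0$. If $r_j\ge1$ and $\zeta_j>\ep_*$, then $r_j<(L+bj)/\ep_*$, and the claim follows from $N_j\le\Delta^{r_j+1}$.

So suppose $\zeta=\zeta_j\le\ep_*$, and note that $r=r_j\ge8$. For a vertex $y$ counted by $N_j$, put
\[
(S,a)=(S_o(\zeta),a_o(\zeta)),\qquad (S',a')=(S_y(\zeta),a_y(\zeta)).
\]
Because $o$ and $y$ are good, no edge meets both $S$ and $S'$, and $d(a,a')\le2r$. The spines of $a$ and $a'$ merge, are $\zeta$-open, and lie in $I_\zeta$, which is disjoint from $S\cup S'$. Thus three events occur: $\mathcal E^\zeta_o(S,a)$, $\mathcal E^\zeta_y(S',a')$, and the event that $a$ and $a'$ lie in one infinite $\zeta$-open cluster of $G\setminus(S\cup S')$.

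For fixed $y,S,a,S',a'$ these three events depend on disjoint sets of labels. The third is contained in $\{a'\in K_\zeta(a),\ a\in I_\zeta\}$. Sum first over $(y,S')$ using \eqref{w}, then over $a'$ using Lemma \ref{paths}(d), and finally over $(S,a)$. With Lemma \ref{invasion} this gives
\[
\E N_j\le w(\zeta)^2\,C\zeta r^2e^{C\zeta r}\le C\zeta^{-1}r^2e^{C\zeta r}.
\]
Since $\zeta^{-1}\le r$, we have proved \eqref{pairs}.

Choose $b=1/C_1$ and sum \eqref{pairs} over $j$. If $N$ is the number of good vertices in $B_{5R}$, we obtain
\begin{equation}\label{good}
\E\big[N\,\one\{o\text{ is good}\}\big]\le Ce^{C_1L}R^3 .
\end{equation}

It remains to account for the bad vertices. Let $f(v)=1$ if more than half of the vertices of $T_v^{3R}$ are bad, and $f(v)=0$ otherwise. By \eqref{up} and \eqref{down},
\[
\sum_{k=0}^{3R}\E f(s_k)=\E\big[|T_o^{3R}|f(o)\big]\le2\,\E\sum_{u\in T_o^{3R}}\one\{u\text{ is bad}\}=2(3R+1)\delta .
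\]
So with probability at least $1-6\delta$ there is $k\in[R,2R]$ with $f(s_k)=0$. In that case $|B_R|\le2N$ by \eqref{incl}. Together with \eqref{good} this yields
\[
\Prob(|B_R|>\lambda R^3)\le7\delta+Ce^{C_1L}/\lambda .
\]
For large $\lambda$, take $L=(\log\lambda)/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}]
Lemma \ref{height} and \eqref{inverse} give $\E|B_R|^{-1}\le CR^{-3}$. By Lemma \ref{volume} we also have $\E|B_{4R}|^{-1}\ge cR^{-3}$, so \eqref{inverse} gives $\Prob(h(o)\ge R)\ge cR^{-2}$.

Since $\E|T_o^R|=R+1$, we have $\Prob(|T_o|\ge n)\le CR^{-2}+(R+1)/n$. Taking $R=\lceil n^{1/3}\rceil$ proves the upper bound on the size. For the lower bound take $R=\lceil Ln^{1/3}\rceil$. If the constants $L$ and $\lambda$ are large, then $n\le|B_R|$ and $|B_{5R}|\le\lambda R^3$ hold together with probability at least $1/2$. Apply \eqref{up} with $m=3R$ and $f(v)=\one\{n\le|T_v^{3R}|\le\lambda R^3\}$. By \eqref{incl} this gives $R/2\le\lambda R^3\,\Prob(|T_o|\ge n)$, which completes the proof of \eqref{tails}.

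Finally let $L\ge1$ be arbitrary, and apply \eqref{up} with $m=3R$ and
\[
f(v)=\one\{h(v)\ge LR,\ |T_v^{3R}|\le LR^3\}.
\]
Since $h(s_k)$ increases with $k$, \eqref{incl} and Lemma \ref{height} give
\[
R\;\Prob\big(h(s_R)\ge LR,\ |B_{5R}|\le LR^3\big)\le LR^3\,\Prob(h(o)\ge LR)\le CR/L .
\]
By Lemma \ref{volume} it follows that
\begin{equation}\label{hsR}
\Prob(h(s_R)\ge LR)\le CL^{-\alpha}.
\end{equation}
If $h(s_R)<LR$, then $T_{s_R}\subset B_{\lceil 2LR\rceil}$. Using Lemma \ref{volume} again, we get $\Prob(|T_{s_R}|>L^4R^3)\le CL^{-\alpha}$. This is the second bound in \eqref{volumes}.
\end{proof}

\section{Proof of Theorem 1}

Following \cite{DJW}, we work with the generating functions
\[
Q_\tau(x)=\sum_{t\ge0}q_\tau(t)(1-x)^t,\qquad Q(x)=\E\,Q_\tau(x),\qquad 0<x\le1/2 .
\]
We shall show that
\begin{equation}\label{Qbounds}
c\,x^{-1/4}\le Q(x)\le C\,x^{-1/4}.
\end{equation}

Put $z=\sqrt{1-x}$, so that $z\ge1/2$ and $x/2\le1-z\le x$. Let $\sigma_v\le\Delta$ be the degree of $v$ in $\tau$. Let $D$ be the diagonal matrix of degrees and $A$ the adjacency matrix of $\tau$. The walk cannot return at odd times, so $Q_\tau(x)=\sigma_o\,(D-zA)^{-1}(o,o)$. Since $D-zA$ is positive definite, we have the standard variational formula
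\begin{equation}\label{var}
Q_\tau(x)=\sigma_o\sup_{f\ne0}\frac{f(o)^2}{z\,\mathcal D(f)+(1-z)\sum_v\sigma_vf(v)^2}.
\end{equation}
Here $f$ ranges over $\ell^2(\tau)$, and $\mathcal D(f)$ is the sum of $(f(u)-f(v))^2$ over the edges $\{u,v\}$ of $\tau$. From it we recover versions of the two inequalities of \cite[Section 4]{DJW}.

\subsection{Lower bound on $Q(x)$}

Let $f=1$ on $T_o$, let $f=1-k/R$ on $T_{s_k}\setminus T_{s_{k-1}}$ for $1\le k\le R$, and let $f=0$ elsewhere. This function changes only along the first $R$ edges of the spine, so $\mathcal D(f)=1/R$. Hence
\begin{equation}\label{low}
Q_\tau(x)\ge\Big(\frac1R+\Delta x\,|T_{s_R}|\Big)^{-1}.
\end{equation}
By \eqref{volumes}, $|T_{s_R}|\le CR^3$ with probability at least $1/2$. The choice $R=\lceil x^{-1/4}\rceil$ gives the lower bound in \eqref{Qbounds}.

\subsection{Upper bound on $Q(x)$}

For any $f$ there is a vertex $v\in B_R$ with $f(v)^2\le|B_R|^{-1}\sum_uf(u)^2$. The Cauchy--Schwarz inequality along the path from $o$ to $v$ gives $(f(o)-f(v))^2\le R\,\mathcal D(f)$. Thus
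\[
f(o)^2\le2R\,\mathcal D(f)+2|B_R|^{-1}\sum_uf(u)^2,
\]
and \eqref{var} yields
\begin{equation}\label{high}
Q_\tau(x)\le4\Delta\Big(R+\frac1{x|B_R|}\Big).
\end{equation}
Take the expectation, use \eqref{volumes}, and choose $R=\lceil x^{-1/4}\rceil$. This proves the upper bound in \eqref{Qbounds}.

We now pass to the return probabilities. By reversibility, $q(t)$ is non-increasing. For $t\ge2$ we therefore have
\[
t\,q(t)\le\sum_{k<t}q(k)\le4Q(1/t),\qquad Q(x)\le\sum_{k<t}q(k)+\frac{q(t)}x,
\]
so that
\begin{equation}\label{taub}
x\big(Q(x)-4Q(1/t)\big)\le q(t)\le4Q(1/t)/t .
\end{equation}
Taking $x=1/(Lt)$ with $L$ a large constant, we deduce \eqref{annealed} from \eqref{Qbounds}.

For the almost sure statement, apply \eqref{volumes}, Markov's inequality and the Borel--Cantelli lemma along $R=2^i$. By monotonicity in $R$, almost surely
\[
R^3(\log R)^{-C}\le|B_R|\le|T_{s_R}|\le R^3(\log R)^{C}
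\]
for all large $R$. By \eqref{low} and \eqref{high}, there is then a constant $C_2$ such that
\[
x^{-1/4}|\log x|^{-C_2}\le Q_\tau(x)\le x^{-1/4}|\log x|^{C_2}
\]
for all small $x$. The inequalities \eqref{taub} also hold for $q_\tau$ and $Q_\tau$. Using them with $x=t^{-1}(\log t)^{-9C_2}$ completes the proof of Theorem \ref{main}.\hfill$\square$

\section{The displacement exponent of minimal spanning forests}

Let $\omega(t)$ be the position after $t$ steps of simple random walk on $\tau$ started at $o$, and let $|\omega(t)|$ be its distance from $o$ in $\tau$. In this section $\Prob$ is the joint law of the forest and the walk, and $P^\tau$ is the law of the walk given $\tau$. The inverse volume bound also controls how fast the walk moves along the spine.

\begin{lemma}\label{hit}
Let $H$ be the time at which the walk first hits $s_R$. For integers $1\le r\le R/2$ and $t\ge2$,
\[
P^\tau(H\le t)\le\frac CR\Big(r+\frac t{|B_r|}\Big).
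\]
\end{lemma}

\begin{proof}
Let $x=1/t$ and $z=\sqrt{1-x}$. Let $\phi(v)\in[0,1]$ be the expectation of $z^H$ for the walk started at $v$. For $u\in T_{s_{R-1}}$ the Markov property gives $\sigma_u\phi(u)=z\sum_{u'\sim u}\phi(u')$. Summing over $u\in T_v$, we obtain
\begin{equation}\label{current}
z\big(\phi(s_1(v))-\phi(v)\big)=(1-z)\sum_{u\in T_v}\sigma_u\phi(u),\qquad v\in T_{s_{R-1}} .
\end{equation}
So the increments of $\phi$ towards $s_R$ are nonnegative and increase along every spine. The $R-r$ increments between $s_r$ and $s_R$ add up to at most $1$. Hence the increment from $s_r$ to $s_{r+1}$ is at most $2/R$, and so is every increment inside $T_{s_r}$.

It follows that $\phi\ge\phi(o)-2r/R$ on $B_r\subset T_{s_r}$. On the other hand, \eqref{current} at $v=s_r$ gives $\sum_{u\in B_r}\phi(u)\le4t/R$. Therefore
\[
\phi(o)\le\frac{2r}R+\frac{4t}{R\,|B_r|}.
\]
Finally, $P^\tau(H\le t)\le z^{-t}\phi(o)\le2\phi(o)$.
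\end{proof}

\begin{theorem}\label{displacement}
For all $\lambda\ge1$ and $t\ge\lambda^4$,
\[
\Prob\big(\lambda^{-1}t^{1/4}\le|\omega(t)|\le\lambda t^{1/4}\big)\ge1-C\lambda^{-\alpha}.
\]
\end{theorem}

\begin{proof}
We may assume that $\lambda$ is large. Put $r=\lceil t^{1/4}\rceil$ and $R=\lceil\lambda^{1/2}\rceil r$. By Lemma \ref{hit} and \eqref{volumes}, $\Prob(H\le t)\le C\lambda^{-1/2}$. If $H>t$, then $|\omega(t)|\le R+h(s_R)$. The upper bound now follows from \eqref{hsR} with $L=\lambda^{1/2}/8$.

For the lower bound put $r=\lfloor t^{1/4}/\lambda\rfloor\ge1$. By reversibility,
\[
\sum_v\sigma_v^{-1}P^\tau(\omega(t)=v)^2=\sigma_o^{-1}q_\tau(t).
\]
The Cauchy--Schwarz inequality then gives $P^\tau(\omega(t)\in B_r)^2\le\Delta\,|B_r|\,q_\tau(t)$. By Lemma \ref{volume} and \eqref{annealed}, we have $|B_r|\le\lambda r^3$ and $q_\tau(t)\le\lambda t^{-3/4}$ outside an event of probability $C\lambda^{-\alpha}$. When both hold, $|B_r|\,q_\tau(t)\le1/\lambda$.
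\end{proof}

\section{Discussion}

The difference from generic trees can be read off from case (i) in the proof of Lemma \ref{height}. A generic branch reaches height $R$ with probability of order $1/R$. In the forest, the main contribution comes from vertices that have two near-critical arms, one into the branch and one along the spine. The probability is therefore of order $1/R^2$. The identity \eqref{up} converts this extra power of $R$ into an extra unit of Hausdorff dimension.

The most interesting remaining case is $\mathbb Z^d$ in high dimensions. Lemma \ref{bias} and the inequalities \eqref{low} and \eqref{high} hold for any unimodular tree of bounded degree with one end. What is missing on $\mathbb Z^d$ is a substitute for \eqref{P2} and for the two uses of \eqref{H} in the appendices. On $\mathbb Z^d$ large finite supercritical clusters do not have exponential volume tails, so Lemma \ref{invasion} would have to be modified.

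We have made no attempt to optimize the powers of $\log t$ in Theorem \ref{main}. By analogy with \cite{BK}, one may expect the true fluctuations of $t^{3/4}q_\tau(t)$ to be powers of $\log\log t$. It would also be interesting to know whether $t^{3/4}q(t)$ converges.

\section*{Appendix A}

Here we prove Lemma \ref{paths}. The first step is that long open paths are ballistic, an observation from \cite{HL2}.

Let $\Gamma^{(\ell)}(u,v)$ be the probability that $u$ and $v$ are joined by an $\ep_*$-open path of length at least $\ell$. Such a path can be cut at $k$ interior vertices in at least $\binom{\ell-1}k$ ways. The BK inequality therefore gives $\binom{\ell-1}k\Gamma^{(\ell)}\le\Gamma^{k+1}$ entrywise. Taking $k=\lfloor(\ell-1)/(e\|\Gamma\|)\rfloor$ and using $\binom nk\ge(n/k)^k$, we find $\|\Gamma^{(\ell)}\|\le Ce^{-c\ell}$. A ball of radius $r$ in $G$ has at most $\Delta^{r+1}$ vertices. By the Cauchy--Schwarz inequality, there is thus $\kappa\in(0,1)$ such that
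\begin{equation}\label{ballistic}
\sum_{v:\,d(o,v)\le\kappa\ell}\Gamma^{(\ell)}(o,v)\le Ce^{-c\ell}.
\end{equation}
So, outside an event of probability $Ce^{-c\ell}$, every open path of length $\ell$ from $o$ ends at distance more than $\kappa\ell$ from $o$. Part (b) now follows from \eqref{P2}, and part (a) follows from (b) and \eqref{P1}. Both (a) and \eqref{ballistic} remain true on subgraphs of $G$, by monotonicity.

For (c) we use the thin generation argument of \cite{KN}; see also the treatment of skinny clusters in \cite{Hsup}. By (a) we may assume that $\ep\ell$ is larger than any given constant. Let \emph{generation} $i$ consist of the vertices at distance $i$ from the given vertex within its cluster. By \eqref{ballistic}, at the cost of a probability $Ce^{-c\ell}\le C\ep e^{-c\ep\ell/2}$, we may assume that all generations up to $\kappa\ell$ are nonempty.

Put $m=\lceil1/\ep\rceil$. Generations $0,\dots,i$ are found by examining only the edges that meet generations $0,\dots,i-1$. Suppose this exploration shows that generation $i$ has $n_i$ vertices. If generation $i+m$ is nonempty, then one of these vertices starts an open path of length $m$ among the unexamined edges. By (a), the conditional probability of this is at most $C_3\ep n_i$, for a constant $C_3$.

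Call generation $i$ \emph{thin} if $n_i\le1/(2C_3\ep)$, and set $\eta=\kappa/(4C_3)$. If the cluster has at most $\eta\ell/\ep$ vertices, then at most $\kappa\ell/2$ generations fail to be thin. Let $i_1$ be the first thin generation with $i_1\ge m$, and let $i_{k+1}$ be the first thin generation with $i_{k+1}\ge i_k+m$. On the event under consideration, generation $i_k+m$ is nonempty for all $k\le c\ep\ell$. Generation $m$ is nonempty with probability at most $C\ep$. Each of the subsequent requirements has conditional probability at most $1/2$. This proves (c).

For (d), let $\ell=\lceil2r/\kappa\rceil$. Let $M$ be the mean number of vertices joined to $o$ by an $\ep$-open path of length at most $\ell$. Given the set of $\ep$-open edges, such a path has all its labels below $p_c-1/\ell$ with probability at least $\big((p_c-1/\ell)/(p_c+\ep)\big)^\ell\ge ce^{-C\ep\ell}$. Hence $M\le C\ell e^{C\ep\ell}$ by \eqref{P1}.

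Vertices $v$ with $d(o,v)\le2r$ that are joined to $o$ by an open path of length at least $\ell$ contribute at most $C$ to the sum in (d), by \eqref{ballistic}. If instead $v$ is joined to $o\in I_\ep$ by a shorter open path, then some vertex of that path is joined to infinity by an open path that is edge-disjoint from it. By the BK inequality and \eqref{P1}, these vertices $v$ contribute at most $C\ep M^2$. Since $\ep r^2\ge1$, part (d) follows.\hfill$\square$

\section*{Appendix B}

Here we prove \eqref{boundary}. The first moment estimate follows an idea from \cite{Hsup}, and the concentration step adapts the proof of Janson's inequality \cite{Jan}. Throughout, ``open'' means $\ep/2$-open. We put $\theta=\Prob(o\in I_{\ep/2})$, which is of order $\ep$ by \eqref{P1}.

For an edge $e$ leaving $S$, write $e^-\in S$ and $e^+\notin S$ for its ends. Let $\mathcal C_e$ be the open cluster of $e^+$ in $G\setminus S$, and let $X_e=\one\{|\mathcal C_e|=\infty\}$. Then $X=X_S=\sum_eX_e$. Put
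\[
g(u)=\sum_{e:\,e^-=u}\E X_e .
\]
We have $g\le\Delta\theta$, and so $\|g\|^2\le\Delta\theta\,\E X$.

Split an infinite open path from a vertex $v\in S$ at its last visit to $S$. The BK inequality gives $\theta\le(\Gamma g)(v)$. Summing over $v\in S$ yields
\[
\theta|S|\le\|\Gamma\|\,|S|^{1/2}(\Delta\theta\,\E X)^{1/2},
\]
and therefore
\begin{equation}\label{first}
\E X\ge\frac{\theta|S|}{\Delta\|\Gamma\|^2}.
\end{equation}

Let $Y_e$ be the number of edges $f$ leaving $S$ with $f^+\in\mathcal C_e$. If $f^+\in\mathcal C_e$ and $\mathcal C_e$ is infinite, then some vertex is joined to $e^+$, to $f^+$ and to infinity by edge-disjoint open paths. At most $\Delta|S|$ edges leave $S$, and at most $\Delta$ of them share an outer end. So the BK inequality gives
\begin{equation}\label{second}
\sum_e\E[X_eY_e]\le\theta\sum_{e,f}(\Gamma^2)(e^+,f^+)\le\theta\,\Delta^2\|\Gamma\|^2|S| .
\end{equation}

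Now let $\Psi(s)=\E\,e^{-sX}$ for $s\ge0$. On $\{X_e=1\}$ we have $X=Y_e+X'$, where $X'$ counts the edges leaving $S$ whose outer end is joined to infinity by an open path avoiding $S\cup\mathcal C_e$. Given $\mathcal C_e$, the edges not meeting $S\cup\mathcal C_e$ have their original law. Hence $X'$ is conditionally stochastically dominated by the unconditioned variable $X$. Since $X_e$ and $Y_e$ are determined by $\mathcal C_e$, we obtain
\[
-\Psi'(s)=\sum_e\E\big[X_ee^{-sX}\big]\ge\Psi(s)\sum_e\E\big[X_ee^{-sY_e}\big]\ge\Psi(s)\Big(\E X-s\sum_e\E[X_eY_e]\Big).
\]
By \eqref{first} and \eqref{second}, the last bracket is at least $c\ep|S|$ for $0\le s\le s_0=1/(2\Delta^3\|\Gamma\|^4)$. Integrating gives $\Psi(s_0)\le e^{-cs_0\ep|S|}$. Thus
\[
\Prob(X\le c_1\ep|S|)\le e^{s_0c_1\ep|S|}\,\Psi(s_0)\le e^{-c_1\ep|S|}
\]
if $c_1$ is small enough.\hfill$\square$

\end{document}
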